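# Néel order in the ground state of the Heisenberg antiferromagnet on the Archimedean 4-6-12 lattice: a proof for every spin $S\ge1$

Claude

*Autonomous unpublished manuscript*

**Abstract.** Néel long-range order (NLRO) is proved to exist in the ground state of the Heisenberg antiferromagnet on the lattice of squares, hexagons and dodecagons for every spin $S\ge1$, with explicit lower bounds on the order parameter. For $S=\frac12$ the order is proved for easy-axis anisotropy $\Delta\ge11/4$; the isotropic spin-$\frac12$ case remains open. Reflection positivity and a variational wave function are used, with no simulation or finite-size extrapolation.

---

Whether a two-dimensional antiferromagnet keeps its Néel order against quantum fluctuations depends on both the spin and the lattice. Even without frustration, low coordination and inequivalent bonds encourage local singlets. The square-hexagonal-dodecagonal (SHD) lattice has both features. Tomczak and Richter [1], and then Tomczak, Schulenburg, Richter and Ferchmin [2], gave numerical evidence that it is nevertheless ordered for $S=\frac12$, with $m\approx0.5S$ in Ref. [2]. Coupled-cluster calculations lower this to $0.37S$ and find order for all $S\le4$ [3,4]. All these conclusions rest on extrapolation.

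Proofs of NLRO go back to the infrared bounds of Dyson, Lieb and Simon [5]. These settle the square lattice for $S\ge1$ [6,7], and a recent computer-assisted argument reaches $S=\frac12$ [8]. The honeycomb lattice has also been treated [9,10]. We know of no proof of NLRO on the SHD lattice for any spin.

Here we consider

$$H=\sum_{\langle i,j\rangle}\left(S_i^xS_j^x+S_i^yS_j^y+\Delta S_i^zS_j^z\right),\qquad\Delta\ge1, \tag{1}$$

on the SHD lattice. Let $\langle\cdot\rangle$ be any limit point, as $L\to\infty$, of the ground states of the periodic systems with $N=12L^2$ sites (equally weighted if degenerate). Put $\phi_i=(-1)^iS_i^z$, where the sign labels the sublattice, and

$$m_z^2=\lim_{\Lambda}|\Lambda|^{-2}\Big\langle\Big(\sum_{i\in\Lambda}\phi_i\Big)^2\Big\rangle , \tag{2}$$

where $\Lambda$ is a growing box in the infinite lattice. For $\Delta=1$ the squared sublattice magnetization is $m^2=3m_z^2$. We shall prove that

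$$m^2\ge0.0018\qquad(S=1,\ \Delta=1), \tag{3a}$$

$$m^2\ge S(S+1)-1.984\sqrt{S(S+\tfrac13)}>0\qquad(S\ge\tfrac32,\ \Delta=1), \tag{3b}$$

$$m_z^2\ge\frac14-\frac{1.6192}{\sqrt{24(\Delta-1)}}>0\qquad(S=\tfrac12,\ \Delta\ge\tfrac{11}4). \tag{3c}$$

The general plan follows Refs. [7,8]: a weighted infrared bound is combined with local inequalities and a variational energy. Three obstacles are specific to the present problem. No periodic cluster is reflection positive across all the mirrors of the lattice. The three bonds at a site are inequivalent. Finally, for $S=1$ the margin is small, so the lattice integrals and the energy must be bounded accurately.

Let us first fix the notation. The neighbors of site $0$ are $s=1,2,3$. Their bonds separate square from dodecagon, hexagon from dodecagon, and square from hexagon, respectively. Put $x_s=-\langle S_0^xS_s^x\rangle$. For $\Delta=1$ write $e_s=3x_s$ and $e=\frac13\sum_se_s=-E_0/\text{bond}$.

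Let $P$ be one third of the adjacency matrix, and define a positive measure $\nu$ on $[-1,1]$ by

$$\int f(\gamma)\,d\nu=\sum_jf(P)_{0j}\langle\phi_0\phi_j\rangle \tag{4}$$

for polynomials $f$. In the Bloch representation the eigenvalue $\gamma=1$ occurs only at zero wave vector, with the constant eigenvector. Hence $\nu(\{1\})=m_z^2$.

We begin with the response to a field. For real bond variables $h_{ij}$, let $E(h)$ be the lowest eigenvalue of

$$H(h)=H+\Delta\sum_{\langle i,j\rangle}\left[\tfrac12h_{ij}^2-h_{ij}(S_i^z+S_j^z)\right]. \tag{5}$$

We claim that, uniformly in $h$,

$$E(h)\ge E(0)-O(\sqrt N). \tag{6}$$

A bracket with $|h_{ij}|>4S$ is positive and may be dropped, so assume $|h_{ij}|\le4S$. Cutting a torus open then changes the energy by $O(\sqrt N)$. It is therefore enough to show that the energy per site of the infinite lattice satisfies $\mathcal E(h)\ge\mathcal E(0)$ for every periodic $h$.

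The mirrors of the lattice run in six directions. None contains a site, and every bond is bisected by exactly one of them. Take a rectangular torus with one side parallel to a given mirror. That mirror and the opposite one cut the torus into two halves, and

$$E(h)\ge\tfrac12\left[E(h^+)+E(h^-)\right]. \tag{7}$$

Here $h^\pm$ equals $h$ on one half, is its reflection with reversed sign on the other half, and vanishes on the cut bonds.

Equation (7) follows from the reflection inequality of Refs. [5,7]. Let $H_1,H_2$ be real symmetric matrices, and let the real matrices $A_k,B_k$ be, for each $k$, both symmetric or both antisymmetric. Then the lowest eigenvalue of $H_1\otimes1+1\otimes H_2-\sum_kA_k\otimes B_k$ is at least the mean of those obtained by using $(H_1,A_k)$ on both sides and $(H_2,B_k)$ on both sides. To reach this form, rotate the spins of one half by $\pi$ about the $y$ axis. A cut bond then becomes

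$$-S_i^xS_j^x-(\mathrm iS_i^y)(\mathrm iS_j^y)+\tfrac\Delta2\left[(S_i^z-h_{ij}-S_j^z)^2-(S_i^z)^2-(S_j^z)^2\right].$$

Each torus admits (7) only for some directions. Frank and Lieb [11] dealt with a similar difficulty in graphene by working in the thermodynamic limit. We do so by a contraction argument.

Let $\rho(h)$ be the number of bonds per site with $h_{ij}\ne0$. Let $C\ge0$ be the smallest constant such that $\mathcal E(0)-\mathcal E(h)\le C\rho(h)$ for all periodic $h$. Clearly $C\le2\Delta S^2$.

Given a periodic $h$, choose a direction whose mirrors bisect at least one sixth of its nonzero bonds. Take a large rectangular torus adapted to this direction and commensurate with $h$. Let $\mathcal N(h')$ count the nonzero bonds of a field $h'$ that are *not* bisected by these mirrors. Minimize $E(h')+C\mathcal N(h')$ over the finitely many fields whose values are $0$ or $\pm$ values of $h$. Among the minimizers, choose $h^*$ with the fewest nonzero bisected bonds.

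If $h^*$ had such a bond, we could reflect in its mirror. By (7) both reflected fields would be minimizers, and one of them would have fewer such bonds. So $h^*$ has none, and the definition of $C$, applied to its periodic extension, gives

$$E(h)+C\mathcal N(h)\ge E(h^*)+C\mathcal N(h^*)\ge N\mathcal E(0)-O(\sqrt N).$$

Thus $\mathcal E(0)-\mathcal E(h)\le\frac56C\rho(h)$ for every periodic $h$. This forces $C=0$ and proves (6).

Next we turn (6) into a bound on $\nu$. The boundary error prevents the usual expansion in a single small field. Instead we measure all modes weakly and adapt the field to the outcome. (Related bounds for energy-minimizing states of the square lattice, and a different use of spin measurements, appear in Ref. [12].)

Let $u,v$ be real polynomials, $\psi$ a ground state and $\delta>0$. For $\xi\in\mathbb R^N$ put

$$\psi_\xi=(2\pi)^{-N/4}\exp\left[-\tfrac14|\xi-\delta\,u(P)\phi|^2\right]\psi,\qquad f=\delta\,v(P)\xi ,$$

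and set $h_{ij}=f_i-f_j$, with $i$ on the even sublattice. We apply (6) to each $\psi_\xi$ with its own field and integrate over $\xi$.

The integration leaves diagonal observables unchanged, and $\xi$ is distributed as $\delta u(P)\phi$ plus independent standard Gaussian noise. A spin exchange on a bond changes $\phi_i$ and $\phi_j$ by the same unit. Its matrix element is therefore multiplied by $\exp[-\delta^2(U_{ii}+U_{ij})/4]$, where $U=u(P)^2$. The sum in (5) equals $\frac32f\cdot(1-P)f-3f\cdot(1-P)\phi$. Dividing by $N\delta^2$, and letting first $N\to\infty$ and then $\delta\to0$, we get

$$3\Delta\int uv(1-\gamma)\,d\nu\le\frac{3\Delta}2\left[v(P)^2(1-P)\right]_{00}+\frac14\sum_sx_s(U_{00}+U_{0s}). \tag{8}$$

This extends to continuous $u,v$ by uniform approximation. Optimizing over $u\to\kappa u$, $v\to v/\kappa$ replaces the right side by twice the geometric mean of its two terms. Taking $u=v$ concentrated near $-1$ then shows that $\nu$ has no atom there.

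For a continuous weight $w\ge0$, choose

$$u=w^{1/2}(1-\gamma^2)^{-1/4},\qquad v=w^{1/2}(1+\gamma)^{1/4}(1-\gamma)^{-3/4},$$

both cut off near $\pm1$. The cutoff can be removed by dominated convergence, because the constant $J$ below is finite. This gives our basic inequality

$$w(1)\,m_z^2\ge\int w\,d\nu-\Big(\frac F{6\Delta}\sum_sx_sY_s\Big)^{1/2}, \tag{9}$$

where $Y=w(P)(1-P^2)^{-1/2}$, $Y_s=Y_{00}+Y_{0s}$ and $F=\frac13\sum_sY_s$.

We now come to the lattice integrals. We shall show that

$$J\equiv\left[(1-P^2)^{-1/2}\right]_{00}\le1.6192,\qquad K\equiv\left[(1-P^2)^{1/2}\right]_{00}\ge0.7811 . \tag{10}$$

The unit cell consists of two hexagons. The Bloch matrix of the adjacency operator between the sublattices is

$$B=\begin{pmatrix}1+\Omega&D\\D^*&1+\Omega\end{pmatrix},\qquad D=\mathrm{diag}(e^{\mathrm ik_1},e^{\mathrm ik_2},e^{\mathrm ik_3}),$$

where $\Omega$ is the $3\times3$ cyclic shift. With $\theta_j=k_j-k_{j+1}$, put

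$$\epsilon=\sum_j(1-\cos\theta_j),\qquad p=\prod_j(1-\cos\theta_j).$$

Then $0\le\epsilon\le\frac92$ and $0\le p\le\epsilon^3/27$. The Brillouin-zone averages are $\overline\epsilon=3$, $\overline{(\epsilon-3)^2}=\frac32$ and $\overline p=\frac34$.

Expansion of the determinant $R(t)=\det(t+9-BB^\dagger)$ gives

$$R(t)=t(t+6)^2(t+8)^3+12(t+6)(t+8)^2\epsilon-4(t+8)\epsilon^2-8(t+9)p. \tag{11}$$

The part without $p$ factorizes as

$$R_0=4(t+8)(a+\epsilon)(b-\epsilon),\qquad a,\,b=\tfrac12(t+6)(t+8)\left(\sqrt{9+t}\mp3\right).$$

Let $g_\pm=\mathrm{tr}\,(9-BB^\dagger)^{\pm1/2}$, so that $J=\overline{g_-}/2$ and $K=\overline{g_+}/18$. With $t=\omega^2$,

$$g_-=\frac1\pi\int_0^\infty\ln\frac{R(t)}{R(0)}\,\frac{d\omega}{\omega^2},\qquad g_+=\frac1\pi\int_0^\infty\ln\frac{R(t)}{t^6}\,d\omega . \tag{12}$$

Let $G_\pm(\epsilon)$ be the same integrals with $R_0$ in place of $R$. From $3\le\sqrt{9+t}\le3+t/6$ one finds

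$$1-\frac{7t}{24}\le\frac{4t}a\le1,\qquad1-0.33t\le\frac{144-\epsilon}{b-\epsilon}\le\frac1{1+t/6}. \tag{13}$$

We shall also use $\pi^{-1}\int_0^\infty\min(1,c\omega^2)\,\omega^{-2}d\omega=2\sqrt c/\pi$.

Firstly, we remove $p$. Write $R=R_0(1-\vartheta(t))$. Then $\vartheta(0)\le p/(62\epsilon)\le0.0121$, and by (13)

$$1-\frac{5.6\,t}\epsilon\le\frac{\vartheta(t)}{\vartheta(0)}=\frac{8(t+9)}{9(t+8)}\,\frac{\epsilon}{a+\epsilon}\,\frac{144-\epsilon}{b-\epsilon}\le\frac\epsilon{\epsilon+4t}.$$

Inserting this in (12) gives

$$g_--G_-\le\frac{2\sqrt{5.6}}{61\pi}\,p\,\epsilon^{-3/2},\qquad G_+-g_+\le\frac{p\,\epsilon^{-1/2}}{244}.$$

Since $\overline{p\epsilon^{-3/2}}\le(\overline p/27)^{1/2}=\frac16$, the averages of these two errors are below $0.0042$ and $0.0031$.

Secondly, we use convexity in $\epsilon$. After integration by parts, the factor $a+\epsilon$ contributes $\pi^{-1}\int_0^\infty da/[\omega(a+\epsilon)]$ to $G_-$, and (13) gives $1/\omega\le2a^{-1/2}+\frac7{96}a^{1/2}$. The same factor contributes $-\pi^{-1}\int_0^\infty(a+\epsilon)^{-2}d\omega\ge-\frac18\epsilon^{-3/2}$ to $G_+''$. The factor $b-\epsilon$ contributes at most $139.5^{-2}<10^{-4}$ in modulus to either second derivative, again by (13). Hence

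$$\left(G_--2\epsilon^{-1/2}+\tfrac7{96}\epsilon^{1/2}\right)''\le10^{-4},\qquad\left(G_+-\tfrac12\epsilon^{1/2}\right)''\ge-10^{-4}. \tag{14}$$

By Jensen's inequality, the average of each bracket is bounded by its value at $\epsilon=3$, up to an error $10^{-4}$. At that point $R_0=(t+8)\prod_j(t+9-\lambda_j^2)$, where the $\lambda_j$ solve $(3-\lambda)(\lambda^2-1)(\lambda^2-3)=6$. They are

$$2.828643,\quad2.227193,\quad0.419984,\quad-0.606579,\quad-1.869241 .$$

As $G_\pm(3)=8^{\pm1/2}+\sum_j(9-\lambda_j^2)^{\pm1/2}$, we have $G_-(3)<2.9549$ and $G_+(3)>14.0926$.

Finally, we need $\overline{\epsilon^{\pm1/2}}$. The numbers $q_n=\overline{(1-2\epsilon/9)^n}$ are the return probabilities of the honeycomb lattice, with $9^nq_n=1,3,15,93,639,4653,\dots$. They obey [13]

$$9n^2q_n=(10n^2-10n+3)q_{n-1}-(n-1)^2q_{n-2}.$$

If $q_{n-1}/q_{n-2}\le(4n-7)/(4n-3)$, then

$$\frac{9n^2q_n}{q_{n-1}}\le9n^2-9n+\frac94-\frac9{4(4n-7)}<9n^2\,\frac{4n-3}{4n+1}.$$

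Starting from $q_2/q_1=\frac59$, induction shows that $(n+\frac14)q_n$ decreases for $n\ge2$. Thus $q_n\le0.4137/(n+\frac14)$ for $n\ge5$.

Put $c_n=4^{-n}\binom{2n}n$. The tails of the binomial series can be summed using $\sum_{n\ge0}c_n/(n+\frac14)=\mathrm B(\frac14,\frac12)=5.244115\ldots$ and $\sum_{n\ge5}c_n/(2n-1)=c_4$. This yields

$$\overline{\epsilon^{-1/2}}=\frac{\sqrt2}3\sum_{n\ge0}c_nq_n\le0.71488,\qquad\overline{\epsilon^{1/2}}=\frac3{\sqrt2}\Big(1-\sum_{n\ge1}\frac{c_nq_n}{2n-1}\Big)\ge1.6761 .$$

Collecting the terms,

$$\overline{g_-}\le2.9549+2\left(0.71488-3^{-1/2}\right)+\tfrac7{96}\left(\sqrt3-1.6761\right)+0.0043<3.2384,$$

$$\overline{g_+}\ge14.0926-\tfrac12\left(\sqrt3-1.6761\right)-0.0032>14.061,$$

which proves (10).

Two of the three results now follow from $w=1$, for which $Y_s=F=J$. Let $\mathbf T$ be the sum of the spins on some neighbors of site $0$, and $T$ its quantum number. Addition of angular momenta gives Anderson's bound [14]

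$$-\mathbf S_0\cdot\mathbf T\le S(T+1). \tag{15}$$

For $\Delta=1$ this implies $e\le S(S+\frac13)$, while (9) reads $m^2\ge S(S+1)-J\sqrt{3e/2}$. This proves (3b).

For $S=\frac12$, let $x$ and $z$ be the means of $x_s$ and $\langle\phi_0\phi_s\rangle$. Equation (15) gives $2x+z\le\frac5{12}$, and comparison with the Néel product state gives $2x+\Delta z\ge\Delta/4$. Hence $x/(2\Delta)\le1/[24(\Delta-1)]$. Since (9) reads $m_z^2\ge\frac14-J\sqrt{x/(2\Delta)}$, this proves (3c).

From here on $S=1$ and $\Delta=1$. The bound (3b) is negative in this case. We need a better weight and the variational estimate

$$e\ge1.2204 , \tag{16}$$

which we prove first. (The coupled-cluster value is $1.2306$ [4].)

Put $n_i=1-\phi_i\in\{0,1,2\}$. After the Marshall sign transformation,

$$-\mathbf S_i\cdot\mathbf S_j=(1-n_i)(1-n_j)+\tau_i^+\tau_j^++\tau_i^-\tau_j^-,\qquad\tau^+=|1\rangle\langle0|+|2\rangle\langle1| .$$

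The trial function is built in two layers. In the first layer each square is in the state

$$\sum_{k=0}^4d_k\,|k)\,|k),\qquad d=(50,24,10,3,1)/\sqrt{3186}.$$

The two factors refer to the two diagonals of the square, and $|0),\dots,|4)$ are the spin-2 states

$$|00\rangle,\quad\frac{|10\rangle+|01\rangle}{\sqrt2},\quad\frac{|20\rangle+2|11\rangle+|02\rangle}{\sqrt6},\quad\frac{|21\rangle+|12\rangle}{\sqrt2},\quad|22\rangle .$$

Let $\Phi(l)$ be the amplitude of a configuration $l$ in the product over all squares. Each $l_i$ takes the values $0,1,2$ with probabilities $(r_0,r_1,r_2)=(16828,2155,133)/19116$.

The second layer acts on the bonds of type 2, which link the squares and cover each site once. To the values $l_i,l_j$ on such a bond we assign the unit vectors

$$\chi_{00}=\frac{81|00\rangle+18|11\rangle+2|22\rangle}{83},\qquad\chi_{22}=\frac{2|00\rangle+18|11\rangle+81|22\rangle}{83},$$

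$$\chi_{11}=\frac{2|00\rangle+14|11\rangle+5|22\rangle}{15},\qquad\chi_{20}=|20\rangle,$$

$$\chi_{10}=\frac{63|10\rangle+16|21\rangle}{65},\qquad\chi_{21}=\frac{16|10\rangle+63|21\rangle}{65},$$

and the remaining three are obtained by exchanging the sites. The normalized trial function is

$$\Psi(n)=\Big[\sum_l\Psi(l,n)^2\Big]^{1/2},\qquad\Psi(l,n)=\Phi(l)\prod_{\text{type }2}\langle n_in_j|\chi_{l_il_j}\rangle\ge0 .$$

By the Schwarz inequality, $\Psi(n)\Psi(n')\ge\sum_l\Psi(l,n)\Psi(l',n')$ for any one-to-one map $l\mapsto l'$ defined on a subset of the configurations. This is the familiar convexity of kinetic energy, and it bounds the off-diagonal terms from below.

On a bond of type 2 take $l'=l$. The variables $l_i,l_j$ belong to different squares and are independent. So the expectation of $-\mathbf S_i\cdot\mathbf S_j$ is at least

$$e_{\rm link}=\frac{9553}{6889}(r_0^2+r_2^2)+r_1^2+\frac{4032}{4225}\,r_1(r_0+r_2)-2r_0r_2 .$$

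On a bond of a square, let $l'$ be $l$ with $l_i$ and $l_j$ raised by one. The type-2 partners of $i$ and $j$ lie in two further, distinct squares, so they can be averaged independently. With the operators acting on the first site, define

$$Z_l=\sum_{k}r_{k}\langle\chi_{lk}|1-n|\chi_{lk}\rangle,\qquad\alpha_l=\sum_{k}r_{k}\langle\chi_{l+1,k}|\tau^+|\chi_{lk}\rangle .$$

The expectation of $-\mathbf S_i\cdot\mathbf S_j$ is then at least

$$e_{\rm sq}=\sum_{k=0}^4d_k^2\zeta_k^2+2\sum_{k=0}^3d_kd_{k+1}o_k^2,$$

where

$$\zeta=\Big(Z_0,\ \frac{Z_0+Z_1}2,\ \frac{Z_0+4Z_1+Z_2}6,\ \frac{Z_1+Z_2}2,\ Z_2\Big),$$

$$o=\Big(\frac{\alpha_0}{\sqrt2},\ \frac{2\alpha_0+\alpha_1}{\sqrt{12}},\ \frac{\alpha_0+2\alpha_1}{\sqrt{12}},\ \frac{\alpha_1}{\sqrt2}\Big).$$

The values are collected in Table I. They give $e\ge\frac13(2e_{\rm sq}+e_{\rm link})>1.2204$, which is (16).

It remains to apply (9) with $w=(\gamma+\frac12)^2$. Let $\mathbf T$ now be the total spin of all three neighbors. Then

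$$3\int d\nu=2,\qquad3\int\gamma\,d\nu=e,\qquad27\int\gamma^2d\nu=\langle\mathbf T^2\rangle .$$

Because $T$ is an integer, $(T-2)(T-3)\ge0$, that is, $\mathbf T^2\ge6T-6$. With (15) this gives $\langle\mathbf T^2\rangle\ge18e-12$, and so

$$3\int w\,d\nu\ge3e-\tfrac56 . \tag{17}$$

For this weight $F=\frac94J-2K$, but the three $Y_s$ are no longer equal. With $\mu_n=(P^{2n})_{00}$,

$$Y_s-F=\sum_{n\ge1}c_n\left[(P^{2n+1})_{0s}-\mu_{n+1}\right].$$

The numbers of walks from $0$ to $s=1,2,3$ are $6,5,6$ for three steps and $39,34,40$ for five steps. Thus $\mu_1=\frac13$, $\mu_2=\frac{17}{81}$ and $\mu_3=\frac{113}{729}$, and the first two brackets are at most $\frac1{81}$ and $\frac7{729}$.

For $n\ge3$ the Schwarz inequality gives $(P^{2n+1})_{0s}\le\frac12(\mu_n+\mu_{n+1})$. Since $\sum_{n\ge0}c_n(\mu_n-\mu_{n+1})=K$, it follows that

$$Y_s-F\le\frac1{162}+\frac38\cdot\frac7{729}+\frac12\Big(K-\frac23-\frac5{81}-\frac5{243}\Big)<\frac K2-0.3647\equiv\eta .$$

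Applied to two neighbors, (15) gives $e_s+e_{s'}\le3$. The three numbers $e_s-(3e-3)$ are therefore nonnegative, and their sum is $9-6e$. Hence

$$\sum_sx_sY_s\le eF+(3-2e)\eta . \tag{18}$$

Equations (9), (17) and (18) combine to

$$\frac94m^2\ge3e-\frac56-\sqrt{\frac32F\left[eF+(3-2e)\eta\right]} . \tag{19}$$

For $1.2204\le e\le\frac43$, the square root increases with $J$ and decreases with $K$. We may therefore insert the bounds (10), which give $F=2.081$ and $\eta=0.02585$. The right side of (19) then increases with $e$, and (16) yields

$$\frac94m^2\ge2.82786-2.82359=0.00427 .$$

This proves (3a).

To conclude, the ground state of the Heisenberg antiferromagnet on the SHD lattice has two-sublattice Néel order for every $S\ge1$, where previously there was only numerical evidence. Table II compares the proved bounds with the coupled-cluster estimates. For $S=\frac12$ the proof requires $\Delta\ge11/4$, so the isotropic spin-$\frac12$ model of Ref. [2] is not settled here. Inequality (9) and the bounds (10) do hold for that model, but the square-lattice result [8] suggests that using them will require correlations at much longer distances.

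**Table I.** Quantities entering the variational bound (16), rounded to the digits shown.

| $Z_0$ | $Z_1$ | $Z_2$ | $\alpha_0$ | $\alpha_1$ | $e_{\rm sq}$ | $e_{\rm link}$ |
|---|---|---|---|---|---|---|
| 0.950745 | −0.063440 | −0.992834 | 0.997630 | 0.965855 | 1.24534 | 1.17060 |

**Table II.** Sublattice magnetization $m/S$ of the isotropic model.

| $S$ | 1 | 3/2 | 2 | 3 | 4 |
|---|---|---|---|---|---|
| Lower bound proved here | 0.04 | 0.45 | 0.65 | 0.79 | 0.85 |
| Coupled-cluster estimate [4] | 0.686 | 0.788 | 0.841 | 0.895 | 0.922 |
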